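# Primitive permutation groups with a suborbit of prime length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawcett, Giudici, Li, Praeger, Royle and Verret classified the finite primitive groups with a suborbit of length 5. We treat all prime lengths r ≥ 7 at once. We classify the primitive groups with such a suborbit, except that when both the group and its point stabiliser are almost simple we give a criterion rather than a list. Two consequences hold without exception. The order of a point stabiliser divides r!(r−1)!, and the Odd graphs are the only vertex-primitive 3-arc-transitive graphs of prime valency at least 11.

## 1. Results

A *suborbit* of a transitive group is an orbit of a point stabiliser. The primitive groups with a suborbit of length 3, 4 and 5 were classified by Wong [Wo], Wang [Wa] (see also [LLM]) and Fawcett et al. [FGL], respectively. I know of no classification for any larger length.

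For undirected graphs of prime valency, the structure of a soluble vertex stabiliser is known [We, GHX], but these results do not determine the primitive groups that occur. Li [Li] classified the vertex-primitive s-arc-transitive graphs for s ≥ 4.

**Notation.** Throughout, r ≥ 7 and ℓ are primes. We use ATLAS notation, so D_n has order n. The sign ε distinguishes untwisted (+) and twisted (−) groups. Let 𝒟_r be the class of insoluble transitive groups of degree r; they are listed in Section 2. For an almost simple primitive group G with stabiliser M, put T = soc G and M₀ = M ∩ T.

**Theorem 1.** *A finite primitive group G with point stabiliser M has a suborbit of prime length r ≥ 7 if and only if one of the following holds.*

1. *G = V ⋊ M is affine, M is a transitive group of degree r, and V is a nontrivial irreducible quotient of its permutation module over some field 𝔽_ℓ.*
2. *G is a twisted wreath product T twr_φ M, where φ: L → Aut T and L ≤ M. Moreover M ∈ 𝒟_r, and C_T(φ(L ∩ H)) ≠ 1 for some subgroup H of index r in M.*
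3. *G is almost simple and appears in Table 1.*
4. *G is almost simple and appears in Table 2.*
5. *G is almost simple and M ∈ 𝒟_r. Moreover, either N_G(H) > H for some subgroup H of index r in M, or two M-classes of such subgroups fuse in G.*

**Table 1. Soluble stabilisers.**

| | T | r | M₀ | Condition on G |
|---|---|---|---|---|
| 1 | Alt(r) | | r:((r−1)/2) | |
| 2 | PSL₂(r) | | r:((r−1)/2) | |
| 3 | PSL₂(q), q odd | (q±1)/2 | D_{2r} | |
| 4 | PSL₂(q), q odd | (q±1)/4 | D_{4r} | G/T has odd order |
| 5 | PSL₂(q), q even | q±1 | D_{2r} | G ≠ Aut T if r = q−1 |
| 6 | PSL_n^ε(q), n an odd prime | (qⁿ−ε)/((q−ε)·gcd(n,q−ε)) | r:n | G/T is abelian |
| 7 | Sp₄(q), q even | q²+1 | r:4 | |
| 8 | Sz(q) | q−1 | D_{2r} | |
| 9 | Sz(q) | q±√(2q)+1 | r:4 | G ≠ Aut T |
| 10 | ²G₂(q), q = 3^f > 3 | q±√(3q)+1 | r:6 | G ≠ Aut T, or 3 divides f |
| 11 | G₂(q), q = 3^f | q²±q+1 | r:6 | |
| 12 | ³D₄(q) | q⁴−q²+1 | r:4 | |
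| 13 | ²F₄(q)′ | q²+q+1±(q+1)√(2q) | r:12 (13:6 if q = 2) | |
| 14 | F₄(q), q even | q⁴−q²+1 | r:12 | |
| 15 | E₈(q) | Φ₁₅(q) or Φ₃₀(q) | r:30 | |

Row 16 consists of the following sporadic pairs (G; M):

(M₂₃; 23:11), (J₁; 7:6, 11:10, 19:6), (J₃.2; 19:18), (O′N.2; 31:30), (Ly; 37:18, 67:22), (Th; 31:15), (J₄; 29:28, 37:12, 43:14), (Fi₂₄′; 29:14), (Fi₂₄; 29:28), (𝔹; 47:23), (𝕄; 41:40, 59:29).

**Table 2. Insoluble stabilisers acting unfaithfully on the suborbit.**

| | T | M₀ | r | Conditions |
|---|---|---|---|---|
| 1 | Alt(2r−1) | stabiliser of an (r−1)-subset | r | |
| 2 | M₂₂ | 2³:SL₃(2) | 7 | |
| 3 | J₄ | 2¹⁰:SL₅(2) | 31 | |
| 4 | 𝔹 | [2³⁰].SL₅(2) | 31 | |
| 5 | F₄(ℓ) | 3³.SL₃(3) | 13 | ℓ ≥ 5 |
| 6 | E₈(ℓ^b) | 5³.SL₃(5) | 31 | ℓ ≠ 2, 5; b is the order of ℓ² mod 5 |
| 7 | E₆^ε(ℓ) | 3³⁺³.SL₃(3) | 13 | ℓ ≡ ε (mod 9) and G = T |

Maximality of M is a hypothesis of the theorem, and the known conditions for it [LZ, BHR] are not repeated in Table 1. For example, rows 7, 11 and 14 need a graph automorphism. Suborbits are not assumed to be self-paired, and those in row 7 of Table 2 are not.

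Many individual examples are well known. What is new is the completeness of the tables for every prime r ≥ 7, the exact existence conditions, and the following corollaries.

**Corollary 2.** *If a primitive group has a suborbit of prime length r ≥ 7, then the order of a point stabiliser divides r!(r−1)!. Equality holds only for Sym(2r−1) acting on (r−1)-subsets.*

This fails for r = 5, because of the example J₃.2 in [FGL].

**Corollary 3.** *For each prime r ≥ 11, the Odd graph O_r is the only finite vertex-primitive 3-arc-transitive graph of valency r.*

Call r *generic* if r ≠ 11, 23 and r is not of the form (q^d−1)/(q−1) with q a prime power. Only O(√x log x) primes up to x fail to be generic.

**Corollary 4.** *Let r be generic. Let G be an almost simple primitive group, other than a classical group whose stabiliser is Alt(r) or Sym(r). Then G has a suborbit of length r if and only if one of the following holds:*

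- *G appears in Table 1;*
- *T = Alt(r+1), acting on points;*
- *T = Alt(2r−1), acting on (r−1)-subsets;*
- *T = Alt((r−2)!), and M is Alt(r) or Sym(r), embedded by its action on the cosets of M ∩ AGL₁(r).*

**What is not done.** For r = 5, the paper [FGL] turns case (5) into a list. I do not do this in general, because it runs into open maximality questions. For r = 7 these include the potential maximal subgroups PSL₂(7) of E₇(q), left open in [Cr2]. The remark at the end of the paper describes the difficulty for classical groups.

The proofs use the classification of finite simple groups and published lists of maximal subgroups. They need no new computer calculations.

## 2. The structure of the stabiliser

Let G be primitive and not regular, and let M = G_v. Then M fixes only v, and N_G(X) = M whenever 1 ≠ X ⊴ M. Hence:

(∗) *No nontrivial subgroup is normal in the stabilisers of two different points.*

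Subgroups of prime index are maximal, so we have the following criterion (compare [FGL, Lemma 2.1]).

**Lemma 2.1.** *G has a suborbit of length r if and only if some subgroup H of index r in M fixes a second point, that is, H^g ≤ M for some g ∈ G∖M. If the subgroups of index r form a single class of non-normal subgroups of M, this is equivalent to N_G(H) > H.* ∎

A soluble transitive group of degree r lies in AGL₁(r). An insoluble one, with socle S and point stabiliser P, is of one of two types [DM, §§3.5, 7.7].

- **Type A.** P is almost simple, with socle S₁. The pair (S, S₁) is (Alt(r), Alt(r−1)), (PSL₂(11), Alt(5)), (M₁₁, Alt(6)) or (M₂₃, M₂₂). In the last three cases the group equals S.
- **Type B.** S = PSL_d(q) = PGL_d(q), where q is a power of a prime p and r = (q^d−1)/(q−1). The group lies in PΓL_d(q). Here F\*(P) = O_p(P) has order q^{d−1} and is a noncentral minimal normal subgroup of P ∩ S.

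Suppose that Δ = w^M has length r. Put

H = G_{vw}, K_x = O_{r′}(G_x), K = K_v, Q = K_v ∩ K_w.

The G_w-orbit of v also has length r, so v and w play symmetric roles. The next lemma uses standard arguments of Thompson–Wielandt type (compare [Kn]).

**Lemma 2.2.**

(a) *r does not divide |H|, and K is the kernel of M on Δ.*

(b) *If O_p(K_v) ≠ 1, then O_p(K_v) ≰ K_w. The same holds for the layer E(K_v).*

(c) *If C_M(K) ≰ K, then Q = 1.*

(d) *If O_p(K) ≠ 1, then C_M(K/O_p(K)) is transitive on Δ and Q is a p-group.*

*Proof.* (a) The kernels of the two actions of degree r are normal in H, with index dividing (r−1)!. So O^{r′}(H) is characteristic in both kernels, and it is trivial by (∗). A normal subgroup of M is either transitive or trivial on Δ, which gives the second claim.

(b) Otherwise O_p(K_v) ≤ O_p(K_w). These groups are conjugate, so they are equal, contradicting (∗). The same argument applies to layers.

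(c) Here M = C_M(K)H, so Q ⊴ G_v. By symmetry Q ⊴ G_w, and (∗) applies.

(d) We have [O_p(K_w), K] ≤ O_p(K_w) ∩ K ≤ O_p(K). By (b), the normal subgroup C = C_M(K/O_p(K)) is therefore transitive on Δ. So QO_p(K) is normal in CH = M, and hence so is O^p(Q) = O^p(QO_p(K)). By symmetry and (∗), O^p(Q) = 1. ∎

Write P_v = H/K_v and P_w = H/K_w. Then K/Q embeds as a normal subgroup of P_w.

**Proposition 2.3.** *If M/K is soluble, then M = R ⋊ H, where |R| = r and H is abelian of order dividing (r−1)².*

*Proof.* We use a factorisation argument, as Weiss [We] does for graphs. The groups P_v and P_w are cyclic of order dividing r−1, and H/Q embeds in P_v × P_w.

Suppose that Q ≠ 1. By Lemma 2.2(b), E(K) = 1. By (d), there is a prime p such that Q is a p-group and F(K) = O_p(K) ≠ 1. Thus M is soluble. By (c), O_r(M) = 1, so F(M) = O_p(K). Also H has a normal Sylow p-subgroup U, which is a Sylow subgroup of both G_v and G_w.

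By (d), a Sylow r-subgroup R of M centralises K/O_p(K). Since RK ⊴ M, it follows that RO_p(K) ⊴ M. So Y = RO_p(K)U is normal in M = RH, with |Y:U| = r and O_{p′}(Y) = 1.

Thompson's theorem [Th] applies to a soluble group with O_{p′}(Y) = 1 and order not divisible by 6. It gives

Y = C_Y(Z(U)) N_Y(J(U)).

As U is maximal in Y, one of Z(U) and J(U) is normal in Y, and hence in M = YH. By Sylow's theorem the pairs (G_v, U) and (G_w, U) are conjugate. So the same subgroup is normal in G_w, contradicting (∗).

Thus Q = 1, which gives the claims about H and shows that |K| < r. Therefore R centralises K, and R is characteristic in RK ⊴ M. ∎

**Proposition 2.4.** *Suppose that M/K is insoluble with socle S, and that K ≠ 1.*

(A) *In type A, K embeds as a normal subgroup of P_w, and soc M ≅ S × S₁.*

(B) *In type B, Q is a p-group, and F(M) = O_p(K) maps onto O_p(P_w).*

*Proof.* In type A, Lemma 2.2(b) gives F(K) = 1 and shows that some component of K_w lies outside K. This is a component of H, so it centralises K. Hence Q = 1 by Lemma 2.2(c), and K is almost simple with socle S₁. Now C_M(K) embeds as a nontrivial normal subgroup of M/K, which proves (A).

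In type B, Lemma 2.2(b) gives F\*(K) = O_p(K), with nontrivial image in P_w. The claims follow from the minimality of O_p(P_w) and Lemma 2.2(d). ∎

## 3. Reduction to almost simple groups

We apply the O'Nan–Scott theorem [LPS].

Suppose first that G has a regular normal subgroup N. Then Δ is an M-class of elements of N, and it generates N by primitivity. Hence K = 1.

If N is abelian, this gives case (1). Conversely, in case (1) the images of the r basis vectors form a spanning orbit, which must have length r.

In a twisted wreath product, N consists of the functions f: M → T such that f(xy) = f(x)^{φ(y)} for all y ∈ L. Therefore

C_N(H) ≅ ∏ C_T(φ(L ∩ H^x)),

where the product is over the double cosets HxL (compare [Ba]). Also M is insoluble, since it involves T. So Lemma 2.1 gives exactly case (2).

In the remaining types, the socle N has N_v ≠ 1. By (∗), N_v ≰ G_w, so N_v is transitive on Δ.

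- In the product and compound diagonal types, including the compound holomorph type, N_v is a direct product of at least two isomorphic groups. Then r² divides |M|, contradicting Lemma 2.2(a).
- In the simple diagonal type, including the simple holomorph type, N_v ≅ T and N_{vw} is an intersection of centralisers in T. So T has a conjugacy class of size r, contradicting Burnside's theorem.

**From now on G is almost simple.** We have just seen that M₀ is transitive on Δ, so Δ is also a suborbit of T. If M is insoluble and K = 1, then Lemma 2.1 gives case (5). It remains to treat the situations of Propositions 2.3 and 2.4.

**Lemma 3.1.** *If T is of Lie type in characteristic ℓ and O_ℓ(M₀) ≠ 1, then G is in row 2 of Table 1.*

*Proof.* By the Borel–Tits theorem, M₀ is parabolic. A Sylow ℓ-subgroup of M₀ then fixes only v, so ℓ = r. Since r² does not divide |M₀|, we get T = PSL₂(r). ∎

## 4. Soluble stabilisers

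### 4.1. The candidates

By Proposition 2.3, M₀ has a normal Sylow subgroup R of order r, with an abelian complement H₀ = H ∩ T.

The soluble maximal subgroups of almost simple groups are listed in [LZ, Tables 14–20]. To these one must add 59:29 < 𝕄 [DLPP]. For alternating and sporadic T, those of the required shape are rows 1 and 16.

For T of Lie type, the lists show that a soluble non-parabolic M₀ is one of the following.

(i) A {2,3,5}-group.

(ii) The normaliser of a noncyclic torus, in which every prime divisor r ≥ 7 of |M₀| occurs at least twice.

(iii) The subgroup (2² × D_{(q+1)/2}):3 of ²G₂(q).

(iv) The normaliser of a cyclic torus C. Either T = PSL₂(q) and |C| = (q±1)/gcd(2,q−1), or T and |C| are as in the columns "T" and "r" of rows 6–15.

Cases (i) and (ii) are impossible. In case (iii), H₀ would contain Alt(4).

In case (iv), the r′-part of C is central in M₀, because H₀ is abelian. For PSL₂(q) this gives |C| ∈ {r, 2r}. The other groups M₀ in (iv) have trivial centre, so |C| = r. Thus (T, M₀) appears in Table 1.

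### 4.2. Existence

Take any pair (T, M₀) in Table 1, ignoring the last column for now. In every row r does not divide |Out T|. So M = R ⋊ H, where H is non-normal and unique up to conjugacy, and G = TH. By Lemma 2.1 we must decide whether N_G(H) > H. By Proposition 2.3, this requires H to be abelian.

Outside row 4, H₀ acts faithfully on R. If G/T is abelian, then H′ ≤ C_{H₀}(R) = 1. So H is abelian if and only if G/T is, and this is a restriction only in row 6.

In row 4 we have q ≡ ±3 (mod 8), so q is not a square. If |G:T| is even, then G ≥ PGL₂(q) and H contains D₈. If |G:T| is odd, then the cyclic group H/H₀ fixes an involution of H₀ ≅ 2². It therefore centralises H₀, and H is abelian.

Assume now that H is abelian. Each of the following conditions implies N_G(H) > H.

**(T1)** *H contains distinct G-conjugate elements x and x^g.*

Indeed, if H were self-normalising, then H and gHg⁻¹ would be Carter subgroups of C_G(x). The Carter subgroups of any finite group are conjugate, by Vdovin's theorem [Vd]. This would give g ∈ C_G(x)H = C_G(x), a contradiction.

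**(T2)** *For some prime s, we have |C_T(H_{s′})|_s > |H₀|_s.*

Indeed, H_s is then not a Sylow subgroup of C_G(H_{s′}). So it is normal in a larger s-subgroup of that centraliser.

**Rows covered by (T1).**

- *Rows 1 and 2.* A generator of H₀ has order at least 3 and is real in T.
- *Row 4.* The three involutions of H₀ are conjugate in T.
- *Row 6.* Take a self-dual normal basis of 𝔽_{qⁿ} over 𝔽_q, which exists as n is odd [LW]. It is a basis of the natural module, orthonormal in the unitary case. In this basis H₀ is generated by the matrix of an n-cycle. That matrix is inverted by a matrix of determinant 1 which is plus or minus a permutation matrix.
- *Row 11.* An element of order 3 in H₀ lies in an involution centraliser SO₄⁺(q), and is real there.
- *Row 12.* Every element of ³D₄(q) is real [TZ].
- *Rows 13–15.* H₀ contains a semisimple element of order 3 or 5. It is real in G, because −1 lies in the Weyl group and semisimple centralisers in the algebraic group are connected.
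- *Row 16.* By [At], each H contains an element of odd prime order that is conjugate to another of its powers.

**Row 7.** Here r is a Fermat prime, so H is a 2-group. Then (T2) applies with s = 2.

In the remaining rows we use the following consequence of the Lang–Steinberg theorem. A subgroup of H of odd order e that meets T trivially is generated by a conjugate ψ of a field automorphism. So C_T(ψ) is the group of the same type over the field of order q₀ = q^{1/e}.

**Rows 3, 5, 8 and 9.** Write H_{2′} = ⟨ψ⟩. Then (T2) applies with s = 2, unless q₀ = 2 in row 5 or row 9. These are exactly the cases excluded in the table. In them, N_T(H) ≤ C_T(ψ), which is Sym(3) or 5:4. The subgroup H₀ is self-normalising in this group, so N_G(H) = H.

**Row 10.** Write H_{3′} = ⟨t⟩ × ⟨ψ⟩, where t is an involution. Then C_T(H_{3′}) = 2 × PSL₂(q₀). If q₀ > 3, then (T2) applies with s = 3. We have q₀ = 3 exactly when G = Aut T and 3 ∤ f. In that case H₀ ≅ 6 is self-normalising in 2 × Alt(4), so N_G(H) = H.

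This establishes Table 1.

## 5. Insoluble unfaithful stabilisers

Assume the hypotheses of Proposition 2.4. Since M₀ is transitive on Δ, it covers S. In type B, taking commutators with H ∩ T in Proposition 2.4(B) gives

(†) O_p(K) ∩ T maps onto O_p(P_w).

In particular, M₀ is not almost simple in either type.

### 5.1. Alternating groups

Let T = Alt(n).

*M is intransitive.* Then M stabilises a k-subset with k < n/2. The nontrivial subdegrees are the products of binomial coefficients C(k,i)C(n−k,i), for 1 ≤ i ≤ k. Such a product is prime only if i = k and either k = 1 or n = 2k+1. The case k = 1 has K = 1. The case n = 2k+1 is row 1 of Table 2, where the suborbit exists.

*M is imprimitive.* Then M = (Sym(a) wr Sym(b)) ∩ G. As r² ∤ |M|, we have a < r, and so S = Alt(b) with b = r. But M has no normal subgroup Alt(r), contradicting Proposition 2.4(A).

*M is primitive.* By Proposition 2.4 it is affine, so M = AGL_d(p) ∩ G with d ≥ 3. Let V = O_p(K_v) be the translation group, and let V_w = O_p(K_w). The group V_w maps onto O_p(P_v). Hence V ∩ V_w = ⟨z⟩ has order p, and H = N_M(⟨z⟩).

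Since V_w is regular, its elements are the maps

x ↦ x + β(u,x)z + u (u ∈ V),

where β is a nonzero bilinear form on V/⟨z⟩. The form is symmetric because V_w is abelian. It is SL_{d−1}(p)-invariant because V_w ⊴ H. This forces (d,p) = (3,2). Then G = Alt(8) is 2-transitive of degree 15, a contradiction.

### 5.2. Sporadic groups

We use the lists of maximal subgroups in [At, Wi2, DLPP]. The only candidate of type A is M₁₁ × Alt(6).2² < 𝕄. Here |K| > |P_w|, so it is excluded.

In type B, let U be a Sylow p-subgroup of M₀, and put B = N_{M₀}(U). We claim:

(‡) *B is not self-normalising in N_T(U).*

Indeed, U fixes exactly one point of the projective space Δ, say w. So B ≤ T_w, and comparing orders gives B = N_{T_w}(U). By Sylow's theorem, some g ∈ N_T(U) maps v to w. This element normalises B and lies outside B.

The lists show that a p-local M₀ of type B contains a Sylow p-subgroup of T, with four exceptions. These are rows 2–4 of Table 2 and Sym(4) × SL₃(2) < He.

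First suppose that U is a Sylow subgroup of T. The normalisers N_T(U) can be read from [At, Wi1].

For p = 2, the group T is one of M₂₄, HS, He, Ru, O′N, HN, Th, J₄, Fi₂₄′, 𝔹 and 𝕄. Here N_T(U) = U, except in HN. In HN we have N_T(U) = U:3, which lies in M₀ = [2¹¹].(3 × SL₃(2)). So (‡) fails in every case.

For odd p the cases are as follows.

| T | M₀ | order of B/U | order of N_T(U)/U |
|---|---|---|---|
| Fi₂₃ | [3¹⁰].GL₃(3) | 8 | 8 |
| Fi₂₄′ | [3¹³].GL₃(3) | 8 | 8 |
| 𝕄 | [3¹⁷].(SL₃(3) × SD₁₆) | 64 | 64 |
| Ly, 𝔹 | 5³.SL₃(5) | 16 | 16 |
| 𝕄 | 5³⁺³.(2 × SL₃(5)) | 32 | 96 |

In the last line, N_T(U)/U ≅ Sym(3) × 4 × 4, as one sees inside [5⁸]:(Sym(3) × GL₂(5)). Its Sylow 2-subgroup B/U is self-normalising. So (‡) fails in every line.

Next let T = He and M₀ = J₁ × J₂, where in this paragraph J₁ ≅ Sym(4) and J₂ ≅ SL₃(2). We may assume that G = T. By Lemma 2.2(c), Q = 1, so K_w ≤ C_M(J₁) = J₂. Therefore elements x₁ ∈ J₁ and x₂ ∈ J₂ of order 3 are conjugate. Choose u ∈ J₂ of order 7 such that x₂ normalises ⟨u⟩. By [At], u is not 7-central, and N_T(⟨u⟩) = 7:3 × L with J₁ ≤ L ≅ SL₃(2). As x₂ centralises J₁, it centralises L.

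Take u′ ∈ L of order 7. The group ⟨u,u′⟩ lies in a Sylow subgroup 7¹⁺². So exactly one of its subgroups of order 7 is 7-central, the others being conjugate to ⟨u⟩. That subgroup is x₂-invariant, so it is ⟨u′⟩. Thus x₂ commutes with a 7-central element, while x₁ commutes with u. The centralisers of elements of order 3 in He have Sylow 7-subgroups of order 7. So x₁ and x₂ are not conjugate, a contradiction.

The suborbits in rows 2–4 of Table 2 are known to exist. They give:

- the graph of valency 7 on 330 vertices for M₂₂ and M₂₂.2 [BCN, §11.4];
- the locally projective graphs of valency 31 for J₄ and 𝔹 [IS, Iv].

### 5.3. Groups of Lie type

Let ℓ be the characteristic of T. By Lemma 3.1, M₀ is not parabolic. By that lemma and (†), p ≠ ℓ in type B.

The maximal subgroups for which M₀ is neither parabolic nor almost simple are known. For classical groups see [KL, Chapters 3–4], [BHR] and [Kl]. For exceptional groups see [LS, Theorem 2], [LSS] and [CLSS]. We use three facts read from these lists.

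**(L1)** Every component of M₀ is of Lie type in characteristic ℓ. The only exceptions are the alternating components of (Alt(5) × Alt(6)).2² and PGL₂(ℓ^f) × Sym(5) in E₈(ℓ^f).

**(L2)** Suppose that ℓ = 7, that M₀ is local with a component PSL₂(7) or SL₂(7), and that 7² ∤ |M₀|. Then M₀ has type GL₁^ε(7) × GL₂^ε(7) in PSL₃^ε(7), or type GL₂^ε(7).2 in PSp₄(7). In each case it induces PGL₂(7) on the component.

**(L3)** A nonabelian composition factor of M₀ that does not come from a component is one of the following:

- an alternating group, PSU₄(2), Sp₆(2) or Ω₈⁺(2);
- a symplectic or orthogonal group over 𝔽_s, in the normaliser of an s-group of symplectic type;
- SL₃(2), in a subgroup of type A₁⁷.SL₃(2) of E₇ or A₁⁸.AGL₃(2) of E₈;
- SL₃(2), in 2³⁺⁶:SL₃(2) < PΩ₈⁺(ℓ), where ℓ is odd and G induces triality;
- the top factor of an exotic local subgroup (listed in Section 6).

In type A, both S and S₁ are components. By (L1), the only possibility is PGL₂(11) × Sym(5) < E₈(11). This fails because PGL₂(11) has no subgroup of index 11.

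In type B, suppose that S comes from a component. By (L1) it is of Lie type in two characteristics, so S = SL₃(2) and ℓ = 7. By (L2), M/K ≅ PGL₂(7), which has no subgroup of index 7.

So (L3) applies. No group in its first item is of type B with r ≥ 7. The same holds for its second item, where s = p by Proposition 2.4(B). In the third item, Q is a 2-group and K/Q ≤ Sym(4). This gives |M|₃ ≤ 9, whereas 3⁷ divides |M|. The last two items are treated next.

## 6. The remaining local subgroups

Let **G** be the adjoint algebraic group, and let σ be a Frobenius map with T = (**G**^σ)′. The exotic local subgroups [CLSS, Theorem 1] are M = N_G(A), where M₀ = N_**G**(A) and A is as follows.

| T | A | K₀ = C_**G**(A) | M₀/K₀ |
|---|---|---|---|
| G₂(ℓ), ℓ ≥ 3 | 2³ | A | SL₃(2) |
| F₄(ℓ), ℓ ≥ 5 | 3³ | A | SL₃(3) |
| E₈(ℓ^b), as in Table 2 | 5³ | A | SL₃(5) |
| E₆^ε(ℓ), ℓ ≥ 5, ℓ ≡ ε (mod 3) | 3³ | 3³⁺³ | SL₃(3) |
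| E₈(ℓ), ℓ ≥ 3 | 2⁵ | 2⁵⁺¹⁰ | SL₅(2) |

In the last two lines, K₀ is special with centre A. For PΩ₈⁺(ℓ), let K₀ be the special group 2³⁺⁶ and let A = Z(K₀).

In all six cases the points correspond to the T-conjugates of A. Write A_w for the conjugate corresponding to w.

Suppose that the suborbit exists, and put Q₀ = Q ∩ T. By (†), K₀/Q₀ is elementary abelian of order p^{d−1}. If K₀ is special, then A = Φ(K₀) ≤ Q₀, and by symmetry A_w ≤ Q₀. As A_w ≠ A, we obtain:

(§) *If K₀ is special, then A_wA/A is a nonzero H-submodule of Q₀/A of order at most |A|.*

### 6.1. The subgroup 2⁵⁺¹⁰.SL₅(2) of E₈(ℓ)

The module K₀/A is the exterior square of a natural module [Gr]. So its H-composition factors have orders 2⁴ and 2⁶. Therefore Q₀/A is irreducible of order 2⁶, contradicting (§).

### 6.2. The subgroup 2³⁺⁶:SL₃(2) of PΩ₈⁺(ℓ)

Here M₀ = D:AGL₃(2), where D ≅ 2⁶ is the image of the group of even sign changes of an orthonormal basis [Kl]. The module K₀/A is a direct sum of two isomorphic natural SL₃(2)-modules, one of which is D/A.

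Since M = KM₀, some y ∈ K of order 3 induces triality. It commutes with SL₃(2) on K₀/A, so it acts either trivially or without fixed points.

Triality sends the image of diag(−1,−1,1,…,1) to an involution whose preimages in Ω₈⁺(ℓ) have order 4. So y does not normalise D, and it acts without fixed points.

As y ∈ H, the H-composition factors of K₀/A have orders 4 and 16. Therefore Q₀/A is irreducible of order 16, contradicting (§).

### 6.3. The subgroups p³.SL₃(p) of G₂, F₄ and E₈

Let 1 ≠ z ∈ A. The connected reductive group C_**G**(z) has finite centre, since that centre lies in C_**G**(A). By the Borel–de Siebenthal classification, it is a central product L₁L₂ of two copies of SL_p with common centre ⟨z⟩.

Write A = ⟨z, x₁x₂, y₁y₂⟩ with x_i, y_i ∈ L_i. Then [x₁,y₁] = [x₂,y₂]⁻¹ ∈ ⟨z⟩. This commutator is nontrivial, since otherwise A would lie in a torus. Hence

X_i = ⟨x_i, y_i⟩ = L_i ∩ AL_{3−i}

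is extraspecial of order p³. Put W_i = X_i/⟨z⟩. Then A/⟨z⟩ is the graph of an isomorphism α: W₁ → W₂.

**The case p = 2.** Suppose that the suborbit exists, and take ⟨z⟩ = Q₀ = A ∩ A_w. Then H₀ = H ∩ T equals C_{M₀}(z). This group has order 192, normalises each X_i ≅ Q₈, and induces GL₂(2) on each W_i.

It follows that A_w ≤ O₂(H₀) = X₁X₂. Since A_w ∩ X_i = ⟨z⟩, the group A_w/⟨z⟩ is also the graph of an H₀-isomorphism W₁ → W₂. There is only one such isomorphism. So A_w = A, a contradiction.

**The cases p = 3 and p = 5.** Let H = N_M(⟨z⟩), which has index 13 or 31 in M, and put H₀ = H ∩ T.

Up to scalars and a choice of basis, x₁ and y₁ act as e_i ↦ ζ^i e_i and e_i ↦ e_{i+1}, for i ∈ ℤ/p and a primitive pth root of unity ζ. Let j ∈ L₁ be the map e_i ↦ ±e_{−i}, with the common sign chosen to give determinant 1. Then j acts on W₁ ⊕ W₂ as diag(−1,1). So A^j/⟨z⟩ is the graph of −α, and A^j ≠ A.

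The group H permutes {L₁, L₂}, and hence {W₁, W₂}. Its elements therefore commute with j on W₁ ⊕ W₂ up to sign. Thus H normalises A^j.

It remains to show that j ∈ T. We have

H₀ ≤ N_**G**(A^j) ∩ N_**G**(⟨z⟩) = H₀^j,

so j normalises H₀. Since σ fixes H₀ pointwise, σ(j)j⁻¹ lies in C_**G**(H₀) = C_A(H₀) = 1. Hence j ∈ **G**^σ = T.

So H fixes a second point. This gives rows 5 and 6 of Table 2.

### 6.4. The subgroup 3³⁺³.SL₃(3) of E₆^ε(ℓ)

The commutator map shows that K₀/A is dual to A as an SL₃(3)-module. Since N_**G**(A) ≤ T, the group G contains no outer diagonal automorphism. So |G:T| ≤ 2.

If the suborbit exists, then |Q₀| = 3⁴, and Q₀ = AA_w by (§). So A₀ = A ∩ A_w has order 9, and H = N_M(A₀).

**The case G = T.2.** Suppose that the suborbit exists, and let τ ∈ K be an involution. By Schur's lemma, τ acts as ±1 on K₀/A, so it centralises A = K₀′. Hence each point stabiliser induces only SL₃(3) on the corresponding conjugate of A.

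Since Q is a 3-group and O₃(P_w) is self-centralising in P_w, the element τ acts nontrivially on K₀/Q₀. So the sign is −1. Then τ ∈ G_w centralises A₀ and inverts A_w/A₀. It has determinant −1 on A_w, a contradiction.

**The case G = T.** Let A₀ < A be any subgroup of order 9, and let H = N_M(A₀). Let Q\*/A be the unique H-invariant subgroup of order 3 in K₀/A. By the above, the suborbit exists if and only if H normalises a T-conjugate of A, other than A itself, lying between A₀ and Q\*.

*Step 1: a maximal torus.* The group A has no nonzero fixed vector on the 78-dimensional Lie algebra, and M permutes its 26 nontrivial characters transitively. So each of them has multiplicity 3. Hence the reductive group D = C_**G**(A₀)° has dimension 6.

An element a ∈ A∖A₀ has finitely many fixed points on D. By [St, 10.12], D is soluble, so it is a maximal torus.

On the cocharacter lattice Y of D, the element a acts as a map ω with ω² + ω + 1 = 0. Thus det(1−ω) = 27 and (1−ω)² = −3ω. So X = C_D(a) has order 27, and x ↦ [x,a] maps the 3-torsion subgroup D[3] onto X.

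*Step 2: the subgroups between A₀ and Q\*.* The group X lies in K₀ and is normal in H. So it meets Z(K₀) = A nontrivially. It does not contain a, so X ∩ A = A₀. It follows that Q\* = XA and

Q\*/A₀ = X/A₀ × A/A₀.

The group H acts on these two factors by dual characters, and over 𝔽₃ these are equal. So H normalises all four subgroups strictly between A₀ and Q\*.

Choose t ∈ D[3] with [t,a] ∉ A₀. The four subgroups are X, A, A^t and A^{t²}. The first lies in a torus, so it is not conjugate to A. Since N_**G**(A) ≤ T, the suborbit exists if and only if t ∈ T.

*Step 3: deciding whether t ∈ T.* As in §6.3, t normalises H and C_**G**(H) = 1. So σ(t) = t.

The elements x ∈ D[3] with [x,a] ∈ A₀ form a subgroup of index 3. This subgroup normalises A, so it lies in T. Thus σ fixes D[3] pointwise, and t ∈ T if and only if D[3] ≤ T.

Now σ acts on Y as ℓθ, where θ has finite order. We have εθ ≡ ℓθ ≡ 1 (mod 3), so θ = ε by Minkowski's lemma. Hence σ acts as x ↦ x^{εℓ} on the preimage of D in the simply connected group.

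The group T is the image of the σ-fixed points of the simply connected group, whose centre is fixed pointwise by σ. The preimage of D[3] has order 3⁷ and lies in a torus of rank 6, so its exponent is 9. Therefore D[3] ≤ T if and only if εℓ ≡ 1 (mod 9).

This gives row 7 of Table 2. In this case N_G(H)/H has order 3, so the suborbit is not self-paired.

The proof of Theorem 1 is complete. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** If K = 1, then |M| divides r!. If M is soluble, then |M| divides r(r−1)² by Proposition 2.3. Otherwise G appears in Table 2, and the claim follows by comparing orders. ∎

**Proof of Corollary 3.** The Odd graph O_r is vertex-primitive and 3-arc-transitive. Conversely, let Γ be such a graph of valency r, let G = Aut Γ, and let {v,w} be an edge. Then H is transitive on

(Γ(v)∖{w}) × (Γ(w)∖{v}).

In particular (r−1)² divides |H|. An element reversing the edge induces an automorphism of H that interchanges the actions on the two factors.

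Suppose that M is soluble. Then K ≠ 1, so G appears in Table 1. But there |H| ≤ |H₀||Out T| < (r−1)² whenever r ≥ 11.

Suppose that M/K is of type A and K = 1. If M is Alt(r) or Sym(r), then the two actions of H are equivalent, so H is intransitive on their product. If M is PSL₂(11), M₁₁ or M₂₃, then (r−1)² ∤ |H|.

Suppose that M/K is of type B with d = 2. Then q is even, and K = 1 by Theorem 1. So |H|₂ ≤ q log₂q < q² = (r−1)², a contradiction.

Suppose that M/K is of type B with d ≥ 3. Consider the action of H on the lines through w in the projective space Γ(v). By Theorem 1, its kernel is the soluble radical of H, unless S = PSL₃(3). In that case the kernel is the preimage of the centre of H/O₃(H) ≅ GL₂(3). Either way, the kernel is characteristic in H.

So this action, and the action on the lines through v in Γ(w), differ by an automorphism of a group between PGL_{d−1}(q) and PΓL_{d−1}(q). They therefore have the same permutation character. Hence H is intransitive on their product, a contradiction.

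Only row 1 of Table 2 remains, and it gives O_r. ∎

**Proof of Corollary 4.** A generic prime is at least 19, and 𝒟_r = {Alt(r), Sym(r)}. Only row 1 of Table 2 can occur, so it remains to consider case (5) of Theorem 1. The socle T is not sporadic [Wi2, DLPP] or exceptional [Cr1]. So T = Alt(n).

If M is intransitive on the n points, then §5.1 gives n = r+1. Otherwise M is primitive on them, being almost simple and maximal. As r is generic, M acts either on k-subsets with 2 ≤ k < r/2, or on the cosets of M ∩ AGL₁(r).

If k = (r−1)/2, then M lies properly in G ∩ Sym(r+1), where Sym(r+1) acts on partitions into two halves. So M is not maximal.

For smaller k, the group Alt(r−1) has two orbits on k-subsets. They are primitive, non-regular and of different lengths. So its centraliser in Sym(n) is trivial and its normaliser is Sym(r−1). This gives N_G(H) = H.

In the last case, n = (r−2)! and H is transitive on the n points. Its stabiliser C is generated by an (r−1)-cycle or by the square of one. The centraliser of H in Sym(n) is isomorphic to N_H(C)/C, whose order is at least |(ℤ/(r−1))^×| > 2. So this centraliser meets Alt(n) nontrivially, and N_G(H) > H. ∎

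**Remark.** The classical groups excluded from Corollary 4 lead directly to a maximality problem. Let ℓ > r, and let V be a Specht module for Sym(r) over 𝔽_ℓ whose partition has at least four removable nodes. Suppose that T = PΩ(V) and that M is the image of Alt(r) or Sym(r).

By the branching rule, V is an orthogonal sum of at least four H-invariant subspaces. The group of sign changes on these summands meets Ω(V) in a subgroup of order at least 4, so C_T(H) ≠ 1. Thus every such M that is maximal gives a suborbit of length r. A full list in case (5) would have to decide the maximality of all these subgroups.
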